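\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HT}{\mathcal{H}}
\newcommand{\Pk}{\mathcal{P}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\Sp}{S^{*}\mathbb{R}^{n}}
\newcommand{\w}{\omega}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\dpar}{\partial_{\parallel}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[An energy proof for rough wave equations]{An energy proof of $L^{p}$ and $\HT^{p}_{FIO}$ regularity for wave equations with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

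\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hassell and Rozendaal that wave equations with $C^{1,1}$ coefficients are well posed on Hardy spaces for Fourier integral operators, for the same exponents and with the same endpoints. Up to an error of first order, a wave packet transform turns the elliptic part of the equation into the square of the geodesic vector field on the cosphere bundle. The required energy estimate then follows as for the wave equation on the line. No parametrix or pseudodifferential calculus is needed.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a new proof of the sharp fixed-time $L^{p}$ estimates for rough wave equations.

For the flat wave equation these estimates are due to Peral \cite{Peral} and Miyachi \cite{Miyachi}, and for smooth coefficients to Seeger, Sogge and Stein \cite{SSS}. Hassell and Rozendaal \cite{HR} extended them to $C^{1,1}$ coefficients, as a consequence of well-posedness on the Hardy spaces for Fourier integral operators. We show that their theorem can be proved by the energy method.

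\subsection{Setting}

Fix $n\geq2$ and $r\geq2$. Write $r=l+\delta$ with $l\in\N$ and $\delta\in(0,1]$, and let $C^{r}_{-}(\Rn)$ be the space of functions whose derivatives of order at most $l$ are bounded, and whose derivatives of order $l$ are uniformly H\"older continuous with exponent $\delta$. Thus $r=2$ corresponds to $C^{1,1}$ regularity. Throughout, $a_{ij}\in C^{r}_{-}(\Rn)$, $1\leq i,j\leq n$, are real-valued functions with $\sum_{i,j}a_{ij}(x)\xi_{i}\xi_{j}\gtrsim|\xi|^{2}$ uniformly in $x,\xi\in\Rn$. With $D=-i\partial$, we consider
\begin{equation}\label{eq:wave}
(D_{t}^{2}-L)u=F,\quad u(0)=u_{0},\quad\partial_{t}u(0)=u_{1},\qquad L:=\sum_{i,j=1}^{n}D_{i}a_{ij}D_{j}.
\end{equation}

\subsection{Hardy spaces for Fourier integral operators}

Problem \eqref{eq:wave} is not well posed on $L^{p}(\Rn)$ for $p\neq2$. The substitutes $\HT^{p}_{FIO}(\Rn)$ were constructed by Smith \cite{SmithH} for $p=1$, and by Hassell, Portal and Rozendaal \cite{HPR} for the other $p$. We abbreviate
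\[
\HT^{s,p}:=\HT^{s,p}_{FIO}(\Rn)=\lb D\rb^{-s}\HT^{p}_{FIO}(\Rn),\qquad s(p):=\frac{n-1}{2}\Big|\frac12-\frac1p\Big|,
\]
and write $\|\cdot\|_{s,p}$ for the norm of $\HT^{s,p}$. By \cite[Theorem 7.4]{HPR}, there are continuous embeddings
\begin{equation}\label{eq:embed}
W^{s+s(p),p}(\Rn)\subseteq\HT^{s,p}\subseteq W^{s-s(p),p}(\Rn)\qquad(1<p<\infty,\ s\in\R).
\end{equation}

\subsection{Main result}

Call $(p,s)\in(1,\infty)\times\R$ \emph{admissible} if
\[
2s(p)<r-1\quad\text{and}\quad-r+s(p)+1<s<r-s(p),
\]
where both endpoints of the interval for $s$ are included if $r\in\N$. The following is \cite[Theorems 1.1 and 5.2]{HR}.

\begin{theorem}\label{thm:main}
Let $(p,s)$ be admissible. Then $L$ extends uniquely from $\Sw(\Rn)$ to a bounded operator $\HT^{s,p}\to\HT^{s-2,p}$. For all $u_{0}\in\HT^{s,p}$, $u_{1}\in\HT^{s-1,p}$ and $F\in L^{1}_{\mathrm{loc}}(\R;\HT^{s-1,p})$ there is exactly one
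\[
u\in C(\R;\HT^{s,p})\cap C^{1}(\R;\HT^{s-1,p})\cap W^{2,1}_{\mathrm{loc}}(\R;\HT^{s-2,p})
\]
that solves \eqref{eq:wave}, the equation holding in $\HT^{s-2,p}$ for almost all $t$. For each $t_{0}>0$ there is a $C\geq0$, independent of the data, such that
\begin{equation}\label{eq:mainbound}
\|u(t)\|_{s,p}+\|\partial_{t}u(t)\|_{s-1,p}\leq C\Big(\|u_{0}\|_{s,p}+\|u_{1}\|_{s-1,p}+\int_{-t_{0}}^{t_{0}}\|F(\tau)\|_{s-1,p}\ud\tau\Big)
\end{equation}
for $|t|\leq t_{0}$. In particular, for $F=0$ the solution operator $(u_{0},u_{1})\mapsto u(t)$ is bounded from $W^{s+s(p),p}(\Rn)\times W^{s-1+s(p),p}(\Rn)$ to $W^{s-s(p),p}(\Rn)$.
\end{theorem}

For $C^{1,1}$ coefficients the conditions read $2s(p)<1$ and $-1+s(p)\leq s\leq2-s(p)$. The same proof gives the companion result \cite[Theorem 6.1]{HR} for operators in standard form; see Remark \ref{rem:standard}.

Liu, Rozendaal and Song \cite{LRS} have since treated $p=1$ and $p=\infty$, which we do not consider, and Rozendaal and Schippa \cite{RS} have obtained local smoothing estimates for \eqref{eq:wave}. The argument in \cite{LRS} takes its parametrix from \cite{HR}, and we know of no earlier proof of Theorem \ref{thm:main} that does without it.

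\subsection{Overview of the proof}

As in \cite{SmithP,HR}, we truncate the coefficients at frequency $2^{k/2}$ when they act on functions of frequency $2^{k}$. This gives a splitting $L=P+R$, and $Ru$ is treated as a forcing term.

In \cite{HR} one next takes an approximate square root of $P$, and builds a parametrix for the resulting half-wave equation from a non-homogeneous flow on $T^{*}\Rn$. This flow has to be compared with a homogeneous flow in a sub-Riemannian metric, so as to bound it on tent spaces, and the error of the parametrix is controlled by off-singularity kernel bounds. The estimate for $R$ is imported from \cite{RozI,RozII}. A semigroup argument then extends the range of $s$.

Here we use a transform $W$ that embeds $\HT^{s,p}$ into an $\ell^{2}$-valued $L^{p}$ space over $\Sp=\Rn\times S^{n-1}$. On such a space the flow of \emph{any} Lipschitz vector field on $\Sp$ acts boundedly, by a change of variables. Let $X$ be the geodesic vector field of the original, unsmoothed coefficients. The main observation is that
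\begin{equation}\label{eq:idea}
WP=-X^{2}W+\text{an operator of order one}.
\end{equation}
Indeed, $X$ moves a wave packet by an infinitesimal rigid motion, and \eqref{eq:idea} comes down to comparing two explicit matrices. So $Wu$ solves a one-dimensional wave equation along each geodesic, and the factorization $\partial_{t}^{2}-X^{2}=(\partial_{t}\pm X)(\partial_{t}\mp X)$ gives an energy estimate. A single maximal function bound, Proposition \ref{prop:packet}, controls the error in \eqref{eq:idea} and also leads to a direct estimate for $R$. Our truncation is self-adjoint, which makes the whole range of $s$ available at once.

Apart from textbook analysis, we use only basic facts about the spaces themselves: \eqref{eq:embed}, density, duality, interpolation, and the equivalent norm from \cite{RozC}. They are stated in Section \ref{subsec:spaces}. None of them involves variable coefficients or an evolution, and the proof in \cite{HR} relies on all of them too.

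Several of the ideas have a history. That a dyadic-parabolic wave packet, moved rigidly along a geodesic, almost solves the wave equation is the basis of Smith's parametrix \cite{SmithP} (see also \cite{CD}), and \eqref{eq:idea} is an infinitesimal form of this fact. Wave packet transforms are used to reduce to transport equations on $L^{2}$ in \cite{Tataru,GT,SmithS}, in a tradition that goes back to \cite{CF}. Frey and Portal \cite{FP} derive $L^{p}$ bounds from transport groups for coefficients with a special product structure. Our bound for $R$ is a variant of a special case of Rozendaal's results in \cite{RozI,RozII}, whose proofs also use maximal functions and interpolation. The passage from an energy estimate to existence is classical \cite[Section 23.1]{Hormander}. What we add is the use of \eqref{eq:idea}, with one vector field for all frequencies, to obtain an energy estimate directly on $\HT^{s,p}$.

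\subsection{Organization of this article}

Section \ref{sec:packets} introduces $W$ and the maximal function bound. In Section \ref{sec:rough} we split the coefficients, state the energy estimate for $P$, and prove the bound needed for $R$. Theorem \ref{thm:main} is deduced in Section \ref{sec:div}. The energy estimate is proved in Section \ref{sec:flow}.

\subsection{Notation}

We write $\lb\xi\rb=(1+|\xi|^{2})^{1/2}$ and $\hat\xi=\xi/|\xi|$. The pairing $\lb f,g\rb$ extends $\int f\bar g$, and adjoints refer to it. The \emph{spectrum} of a distribution is the support of its Fourier transform. A \emph{symbol of order $\gamma$} is a smooth $m$ with $|\partial^{\alpha}m(\xi)|\lesssim_{\alpha}\lb\xi\rb^{\gamma-|\alpha|}$ for all $\alpha$. The indices $k,l,l'$ are non-negative integers, and always $1<p<\infty$.

Fix a real radial $q\in C^{\infty}_{c}(\Rn)$ with $q(\xi)=1$ for $|\xi|\leq2$ and $q(\xi)=0$ for $|\xi|\geq4$. Set $S_{t}:=q(2^{-t}D)$ for real $t\geq0$, $\Delta_{0}:=S_{0}$, and $\Delta_{k}:=S_{k}-S_{k-1}$ for $k\geq1$. The symbol of $\Delta_{k}$ vanishes for $|\xi|\geq2^{k+2}$ and, if $k\geq1$, for $|\xi|\leq2^{k}$.

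\section{Wave packets and Hardy spaces for Fourier integral operators}\label{sec:packets}

In this section we describe $\HT^{s,p}$ by a wave packet transform, and we estimate the pairing of a distribution with a general family of wave packets.

\subsection{The wave packet transform}\label{subsec:spaces}

By \cite[Propositions 6.6--6.8]{HPR}, $\Sw(\Rn)$ is dense in the Banach space $\HT^{s,p}$, one has $[\HT^{s,p_{0}},\HT^{s,p_{1}}]_{\vartheta}=\HT^{s,p}$ if $\frac1p=\frac{1-\vartheta}{p_{0}}+\frac{\vartheta}{p_{1}}$, and $(\HT^{s,p})^{*}=\HT^{-s,p'}$. In particular, $\HT^{s,p}$ is reflexive.

Let $\varphi,\Psi\in C^{\infty}_{c}(\Rn)$ be non-negative and radial, with $\varphi$ supported in the unit ball and equal to $1$ near $0$, and with $\Psi$ supported in $\{\frac12\leq|\xi|\leq2\}$ and $\int_{0}^{\infty}\Psi(\tau\xi)^{2}\frac{\mathrm{d}\tau}{\tau}=1$ for $\xi\neq0$. For $\w\in S^{n-1}$ set
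\[
\varphi_{\w}(\xi):=\int_{0}^{4}\Psi(\tau\xi)\,\kappa_{\tau}\,\varphi\Big(\frac{\hat\xi-\w}{\sqrt\tau}\Big)\frac{\mathrm{d}\tau}{\tau},\qquad\kappa_{\tau}:=\Big(\int_{S^{n-1}}\varphi\Big(\frac{e_{1}-\nu}{\sqrt\tau}\Big)^{2}\ud\nu\Big)^{-1/2}.
\]
By \cite[Remark 3.3]{RozC}, $\varphi_{\w}$ is smooth and supported where $|\xi|\geq\frac18$ and $|\hat\xi-\w|\leq2|\xi|^{-1/2}$, and
\[
|(\w\cdot\partial_{\xi})^{\beta}\partial_{\xi}^{\alpha}\varphi_{\w}(\xi)|\lesssim_{\alpha,\beta}|\xi|^{\frac{n-1}{4}-\frac{|\alpha|}{2}-\beta}.
\]
By \cite[Theorem 1.1]{RozC}, for $f\in\Sw'(\Rn)$ one has
\begin{equation}\label{eq:char}
\|f\|_{0,p}\eqsim\|q(D)f\|_{L^{p}}+\Big(\int_{S^{n-1}}\|\varphi_{\w}(D)f\|_{L^{p}}^{p}\ud\w\Big)^{1/p},
\end{equation}
and $f\in\HT^{0,p}$ exactly when the right-hand side is finite. A norm of this form serves as the definition of the space in \cite{RS}.

Define $\psi_{k,\w}$ by $\psi_{0,\w}:=q$ and $\psi_{k,\w}(D):=\Delta_{k}\varphi_{\w}(D)$ for $k\geq1$. For $(x,\w)\in\Sp$ and $f\in\Sw'(\Rn)$ set
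\[
\phi_{k,x,\w}(y):=(\mathcal{F}^{-1}\psi_{k,\w})(y-x),\qquad W_{k}f(x,\w):=\lb f,\phi_{k,x,\w}\rb=\psi_{k,\w}(D)f(x),
\]
and $Wf:=(W_{k}f)_{k\geq0}$. For a sequence $G=(G_{k})_{k\geq0}$ of functions on $\Sp$, let
\[
\|G\|_{Y^{s,p}}:=\Big\|\Big(\sum_{k}4^{ks}|G_{k}|^{2}\Big)^{1/2}\Big\|_{L^{p}(\Sp)}.
\]
Apply \eqref{eq:char} to $\lb D\rb^{s}f$, and the Littlewood--Paley description of $W^{s,p}(\Rn)$ to each $\varphi_{\w}(D)f$. Since $\|\Delta_{0}\varphi_{\w}(D)f\|_{L^{p}}\lesssim\|\Delta_{0}f\|_{L^{p}}\eqsim\|\Delta_{0}\lb D\rb^{s}f\|_{L^{p}}$, this yields
\begin{equation}\label{eq:norm}
\|f\|_{s,p}\eqsim\|Wf\|_{Y^{s,p}}.
\end{equation}

We need two more consequences of the formula for $\varphi_{\w}$. First, for every rotation $O$,
\begin{equation}\label{eq:rotation}
(\mathcal{F}^{-1}\psi_{k,O\w})(Oz)=(\mathcal{F}^{-1}\psi_{k,\w})(z).
\end{equation}
In particular, $(x,\w)\mapsto\phi_{k,x,\w}\in\Sw(\Rn)$ is smooth. Second, $\int_{S^{n-1}}\varphi_{\nu}(\xi)\ud\nu=\int_{0}^{4}\Psi(\tau\xi)\gamma(\tau)\frac{\mathrm{d}\tau}{\tau}$ for a function $\gamma(\tau)\eqsim\tau^{(n-1)/4}$. Hence the reciprocal of this integral agrees for $|\xi|\geq2$ with a real symbol $m$ of order $\frac{n-1}{4}$. With $m_{0}:=|S^{n-1}|^{-1}$ and $m_{l}:=m$ for $l\geq1$, we get
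\begin{equation}\label{eq:repro}
\Delta_{l}f=m_{l}(D)\int_{S^{n-1}}W_{l}f(\cdot,\nu)\ud\nu.
\end{equation}

\subsection{Families of wave packets}

Set $w_{k,\w}(z):=1+2^{k/2}|z|+2^{k}|\w\cdot z|$.

\begin{definition}\label{def:packet}
Let $\mu\in\R$ and $\rho\geq1$. A \emph{packet family of order $\mu$ and width $\rho$} is a family $g=(g_{k,x,\w})$ of Schwartz functions, given for all $k$ and almost all $(x,\w)\in\Sp$ and measurable in $(x,\w)$, such that
\begin{enumerate}
\item[(a)] $C^{-1}2^{k}\leq\lb\xi\rb\leq C2^{k}$ and $\big|\xi-|\xi|\w\big|\leq C\rho2^{k/2}$ on the spectrum of $g_{k,x,\w}$;
\item[(b)] $|g_{k,x,\w}(y)|\leq C_{N}2^{k(\mu+\frac{3n+1}{4})}w_{k,\w}(y-x)^{-N}$ for all $y\in\Rn$ and $N\geq0$.
\end{enumerate}
Here $C$ and $C_{N}$ do not depend on $(k,x,\w)$. The vector space of packet families of order $\mu$ and width $1$ is denoted by $\Pk^{\mu}$.
\end{definition}

The support of $\psi_{k,\w}$ satisfies (a) with $\rho=1$ and has measure $O(2^{k(n+1)/2})$, and
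\begin{equation}\label{eq:psi}
|(\w\cdot\partial_{\xi})^{\beta}\partial_{\xi}^{\alpha}\psi_{k,\w}(\xi)|\lesssim_{\alpha,\beta}2^{k(\frac{n-1}{4}-\frac{|\alpha|}{2}-\beta)}.
\end{equation}
So $\phi\in\Pk^{0}$, by integration by parts.

Operators on $\Rn$ act on packet families in the variable $y$. We write
\[
z:=y-x,\qquad\nabla:=\nabla_{y},\qquad\dpar:=\w\cdot\nabla,\qquad\nabla_{\perp}:=\nabla-\w\dpar.
\]
Since $w_{k,\w}(z+z')\leq w_{k,\w}(z)w_{k,\w}(z')$, convolution with kernels $K=K_{k,\w}$ such that
\begin{equation}\label{eq:kernel}
\int_{\Rn}|K(z)|w_{k,\w}(z)^{N}\ud z\lesssim_{N}2^{k\gamma}\quad\text{for all }N
\end{equation}
preserves (b), with $\mu+\gamma$ in place of $\mu$. For example, $\Delta_{l}$ preserves (b) if $|l-k|\lesssim1$.

\begin{lemma}\label{lem:rules}
The following operations map $\Pk^{\mu}$ to $\Pk^{\mu+\gamma}$:
\begin{enumerate}
\item a Fourier multiplier with a symbol of order $\gamma$;
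\item a component of $\nabla_{\perp}$, with $\gamma=\frac12$;
\item multiplication by a bounded measurable function of $(x,\w)$, by a component of $z$, or by $\w\cdot z$, with $\gamma=0$, $-\frac12$ and $-1$, respectively.
\end{enumerate}
Statement (1) also holds for families of width $\rho$, uniformly in $\rho$.
\end{lemma}

\begin{proof}
For (1), cut off the symbol smoothly to $\lb\xi\rb\eqsim2^{k}$. Its kernel is then $O(2^{k(\gamma+n)}\lb2^{k}z\rb^{-N})$ for all $N$, so \eqref{eq:kernel} holds. For (2), use coordinates in which $\w=e_{1}$. The spectrum lies in a box $|\xi_{1}|\lesssim2^{k}$, $|\xi'|\lesssim2^{k/2}$. On this box, the symbol of $\partial_{j}$ for $j\geq2$ equals $2^{k/2}\chi(2^{-k}\xi_{1},2^{-k/2}\xi')$ for a fixed $\chi\in C^{\infty}_{c}(\Rn)$, and again \eqref{eq:kernel} holds. Finally, (3) follows from the form of $w_{k,\w}$, since multiplication by a polynomial does not enlarge the spectrum.
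\end{proof}

\begin{proposition}\label{prop:packet}
Let $g$ be a packet family of order $\mu$ and width $\rho$, and let $s\in\R$. For $f\in\HT^{s+\mu,p}$ set $G_{k}(x,\w):=\lb f,g_{k,x,\w}\rb$. Then
\[
\|G\|_{Y^{s,p}}\lesssim\rho^{n-1}\|f\|_{s+\mu,p},
\]
with a constant that depends on $g$ and $\rho$ only through the constants in Definition \ref{def:packet}.
\end{proposition}

\begin{proof}
By \eqref{eq:repro},
\[
G_{k}(x,\w)=\sum_{l}\int_{S^{n-1}}\lb W_{l}f(\cdot,\nu),m_{l}(D)g_{k,x,\w}\rb\ud\nu.
\]
By (a), the two spectra are disjoint unless $|l-k|\lesssim1$ and $|\nu-\w|\lesssim\rho2^{-k/2}$. These $\nu$ form a cap of measure $O(\rho^{n-1}2^{-k(n-1)/2})$. By Lemma \ref{lem:rules},
\[
|m_{l}(D)g_{k,x,\w}(y)|\lesssim2^{k(\mu+n)}w_{k,\w}(y-x)^{-2n}.
\]
Hence, with $M$ the Hardy--Littlewood maximal operator in the spherical variable,
\[
|G_{k}(x,\w)|\lesssim\rho^{n-1}2^{k\mu}\sum_{|l-k|\lesssim1}\int_{\Rn}\frac{2^{k(n+1)/2}}{w_{k,\w}(y-x)^{2n}}(MW_{l}f)(y,\w)\ud y.
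\]
Fix $\w$, and use coordinates in which $\w=e_{1}$. The kernel here is at most
\[
\frac{2^{k}}{(1+2^{k}|z_{1}|)^{2}}\prod_{j=2}^{n}\frac{2^{k/2}}{(1+2^{k/2}|z_{j}|)^{2}},
\]
so the integral is dominated by the composition of the $n$ one-dimensional maximal operators along the axes. Maximal operators are bounded on $L^{p}(\ell^{2})$ by the Fefferman--Stein inequality \cite{FS}, on the line as well as, through local charts, on the sphere. Apply this $n$ times in $x$ for fixed $\w$, and then once in $\w$ for fixed $x$. We obtain $\|G\|_{Y^{s,p}}\lesssim\rho^{n-1}\|Wf\|_{Y^{s+\mu,p}}$, and \eqref{eq:norm} concludes the proof.
\end{proof}

Taking $g=D_{j}\phi$ shows, for instance, that $D_{j}:\HT^{s,p}\to\HT^{s-1,p}$ is bounded.

\section{Rough coefficients}\label{sec:rough}

In this section we split multiplication by a coefficient into a smooth and a rough term, and we formulate the estimate that each term satisfies.

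\subsection{Smoothing}

Let $a\in C^{r}_{-}(\Rn)$ be real-valued. We will use the standard bounds
\begin{equation}\label{eq:approx}
\|\partial^{\alpha}(a-S_{t}a)\|_{L^{\infty}}\lesssim2^{-t(r-|\alpha|)}\qquad(t\geq0,\ |\alpha|\leq r).
\end{equation}
Identifying functions with multiplication operators, we define the operators
\[
a^{\sharp}:=\sum_{|l-l'|\leq2}\Delta_{l}\,(S_{(l+l')/4}a)\,\Delta_{l'},\qquad a^{\flat}:=a-a^{\sharp}.
\]
Note that $(a^{\sharp})^{*}=a^{\sharp}$. The next lemma shows in particular that $a^{\sharp}$ is bounded on every $\HT^{s,p}$.

\begin{lemma}\label{lem:diagonal}
Let $\mu,s\in\R$, $\varepsilon>0$ and $\rho\geq1$. For $|l-l'|\leq2$, let $b_{l,l'}$ have spectrum in $\{|\xi|\leq8\rho2^{l/2}\}$ and satisfy $\|b_{l,l'}\|_{L^{\infty}}\leq2^{l\mu}$. Then $Q:=\sum_{|l-l'|\leq2}\Delta_{l}b_{l,l'}\Delta_{l'}$ satisfies
\[
\|Qf\|_{s,p}\lesssim\rho^{4s(p)+\varepsilon}\|f\|_{s+\mu,p},
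\]
with a constant independent of $\rho$ and of the $b_{l,l'}$.
\end{lemma}

\begin{proof}
By Bernstein's inequality, $Q$ and $Q^{*}$ act continuously on $\Sw(\Rn)$, and hence on $\Sw'(\Rn)$. One has $W_{k}Qf(x,\w)=\lb f,Q^{*}\phi_{k,x,\w}\rb$, and only terms with $|l-k|\leq2$ contribute to $Q^{*}\phi_{k,x,\w}$. Since $\xi\mapsto\xi-|\xi|\w$ is Lipschitz, $Q^{*}\phi$ is a packet family of order $\mu$ and width $\rho$, with uniform constants. So Proposition \ref{prop:packet} bounds the norm of $Q:\HT^{s+\mu,p_{1}}\to\HT^{s,p_{1}}$ by a multiple of $\rho^{n-1}$, for each $p_{1}\in(1,\infty)$.

For $p_{1}=2$ the norm is $O(1)$, by almost orthogonality and because $\HT^{s,2}=W^{s,2}(\Rn)$. For $p\neq2$, interpolation between $2$ and $p_{1}$ gives the bound $\rho^{(n-1)\vartheta}$, where $\vartheta=|\frac12-\frac1p|/|\frac12-\frac1{p_{1}}|$. Finally, $(n-1)\vartheta\to4s(p)$ as $p_{1}\to1$ (if $p<2$) or $p_{1}\to\infty$ (if $p>2$).
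\end{proof}

On a wave packet centered at $x$, the operator $a^{\sharp}$ can be replaced by the Taylor polynomial $a_{x}(y):=a(x)+z\cdot\nabla a(x)$.

\begin{lemma}\label{lem:freeze}
If $g\in\Pk^{\mu}$, then $a^{\sharp}g-a_{x}g\in\Pk^{\mu-1}$.
\end{lemma}

\begin{proof}
Multiplication by $a_{x}$ does not enlarge spectra, so $a_{x}g=\sum_{|l-l'|\leq2}\Delta_{l}a_{x}\Delta_{l'}g$ and
\[
a^{\sharp}g-a_{x}g=\sum_{|l-l'|\leq2}\Delta_{l}\big(S_{(l+l')/4}a-a_{x}\big)\Delta_{l'}g.
\]
At scale $k$ only terms with $|l'-k|\lesssim1$ occur, and these satisfy (a). They satisfy (b) with order $\mu-1$ because, by \eqref{eq:approx} and Taylor's theorem,
\[
|S_{(l+l')/4}a(y)-a_{x}(y)|\lesssim2^{-k}+|z|^{2}\lesssim2^{-k}w_{k,\w}(z)^{2}.\qedhere
\]
\end{proof}

\subsection{Estimates for the smooth and rough terms}

From now on, $P$ denotes one of the operators
\begin{equation}\label{eq:P}
\sum_{i,j}D_{i}a_{ij}^{\sharp}D_{j},\qquad\sum_{i,j}a_{ij}^{\sharp}D_{i}D_{j},
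\end{equation}
or the adjoint of one of them. It preserves $\Sw(\Rn)$ and maps $\HT^{s,p}$ to $\HT^{s-2,p}$ for all $p$ and $s$. The following energy estimate is proved in Section \ref{sec:flow}.

\begin{theorem}\label{thm:energy}
Let $p\in(1,\infty)$ and $s\in\R$. There is a $C\geq0$ such that, for all $0\leq t\leq T\leq1$ and $u\in C^{2}([0,T];\HT^{s+1,p})$, the energy $E(t):=\|u(t)\|_{s,p}+\|\partial_{t}u(t)\|_{s-1,p}$ satisfies
\begin{equation}\label{eq:energy}
E(t)\leq C\Big(E(0)+\int_{0}^{t}\|(\partial_{t}^{2}+P)u(\tau)\|_{s-1,p}\ud\tau\Big).
\end{equation}
\end{theorem}

The rough term gains one derivative. All restrictions on $p$ and $s$ in Theorem \ref{thm:main} come from here.

\begin{proposition}\label{prop:rough}
Let $a\in C^{r}_{-}(\Rn)$ be real-valued and let $(p,s)$ be admissible. Then $a^{\flat}$ extends from $\Sw(\Rn)$ to a bounded operator $\HT^{s-1,p}\to\HT^{s,p}$.
\end{proposition}

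\begin{proof}
Expanding $a=\sum_{l,l'}\Delta_{l}a\Delta_{l'}$, we obtain $a^{\flat}=\sum_{J=1}^{\infty}Q_{J}+H+H^{*}$, where
\begin{align*}
Q_{J}&:=\sum_{|l-l'|\leq2}\Delta_{l}b^{J}_{l,l'}\Delta_{l'},&b^{J}_{l,l'}&:=\big(S_{(l+l')/4+J}-S_{(l+l')/4+J-1}\big)a,\\
H&:=\sum_{l}H_{l},&H_{l}&:=\sum_{l'\geq l+3}\Delta_{l'}a\Delta_{l}=(1-S_{l+2})a\Delta_{l}.
\end{align*}
All sums converge absolutely when tested against two Schwartz functions.

\emph{The terms $Q_{J}$.} On the spectrum of $b^{J}_{l,l'}$ one has $2^{J+(l-1)/2}\leq|\xi|\leq8\cdot2^{J+l/2}$. Hence $\Delta_{l}b^{J}_{l,l'}\Delta_{l'}=0$ unless $J\leq l/2+6$. For the remaining terms, \eqref{eq:approx} and $r\geq2$ give
\[
\|b^{J}_{l,l'}\|_{L^{\infty}}\lesssim2^{-r(l/2+J)}=2^{-l}\,2^{-(r-2)l/2}\,2^{-rJ}\lesssim2^{-l}\,2^{-(2r-2)J}.
\]
By Lemma \ref{lem:diagonal} with $\rho=2^{J}$ and $\mu=-1$, the norm of $Q_{J}:\HT^{s-1,p}\to\HT^{s,p}$ is $O(2^{-J(2r-2-4s(p)-\varepsilon)})$. This is summable for small $\varepsilon$, since $2s(p)<r-1$.

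\emph{The term $H$.} Set $\tau:=s+s(p)$ and $\sigma:=s-1-s(p)$. We claim that
\begin{equation}\label{eq:Hl}
\|H_{l}f\|_{W^{\tau,p}}\lesssim2^{l(\tau-r)}\|\Delta_{l}f\|_{L^{p}}.
\end{equation}
For $l'\geq l+3$, the spectrum of $(S_{l'-3}a)\Delta_{l}f$ lies in $\{|\xi|\leq2^{l'}\}$. So, by \eqref{eq:approx},
\[
\|\Delta_{l'}a\Delta_{l}f\|_{W^{\tau,p}}=\|\Delta_{l'}(a-S_{l'-3}a)\Delta_{l}f\|_{W^{\tau,p}}\lesssim2^{l'(\tau-r)}\|\Delta_{l}f\|_{L^{p}}.
\]
If $\tau<r$, then summing over $l'$ proves \eqref{eq:Hl}. Otherwise $\tau=r\in\N$. In that case write $H_{l}f=(1-S_{l+2})(a-S_{l}a)\Delta_{l}f$. The Leibniz rule, \eqref{eq:approx} and Bernstein's inequality yield
\[
\|H_{l}f\|_{W^{r,p}}\lesssim\sum_{|\alpha|+|\beta|\leq r}2^{-l(r-|\alpha|)}2^{l|\beta|}\|\Delta_{l}f\|_{L^{p}}\lesssim\|\Delta_{l}f\|_{L^{p}},
\]
which proves the claim. Now $\|\Delta_{l}f\|_{L^{p}}\lesssim2^{-l\sigma}\|f\|_{W^{\sigma,p}}$ and $\tau-r-\sigma=1+2s(p)-r<0$. Hence $H:W^{\sigma,p}(\Rn)\to W^{\tau,p}(\Rn)$ is bounded, and so is $H:\HT^{s-1,p}\to\HT^{s,p}$, by \eqref{eq:embed}.

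\emph{The term $H^{*}$.} The pair $(p',1-s)$ is also admissible. So $H:\HT^{-s,p'}\to\HT^{1-s,p'}$ is bounded, and duality concludes the proof.
\end{proof}

\section{Operators in divergence form and in standard form}\label{sec:div}

In this section we deduce the main result from Theorem \ref{thm:energy} and Proposition \ref{prop:rough}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $L=P+R$, with $P=\sum_{i,j}D_{i}a^{\sharp}_{ij}D_{j}$ and $R=\sum_{i,j}D_{i}a^{\flat}_{ij}D_{j}$. By Proposition \ref{prop:rough},
\begin{equation}\label{eq:R}
R:\HT^{s,p}\to\HT^{s-1,p}
\end{equation}
is bounded, which proves the statement about $L$. Let $0<T\leq1$. We first show that, for $h\in L^{1}(0,T;\HT^{s-1,p})$, the problem
\begin{equation}\label{eq:smooth}
(\partial_{t}^{2}+P)u=h,\quad u(0)=u_{0},\quad\partial_{t}u(0)=u_{1}
\end{equation}
has a unique solution in
\[
\mathcal{E}:=C([0,T];\HT^{s,p})\cap C^{1}([0,T];\HT^{s-1,p})\cap W^{2,1}(0,T;\HT^{s-2,p}),
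\]
and that this solution satisfies \eqref{eq:energy}.

\emph{Uniqueness for \eqref{eq:smooth}.} If $u\in\mathcal{E}$ is a solution with $u_{0}=u_{1}=0$ and $h=0$, then $u\in C^{2}([0,T];\HT^{s-2,p})$ by the equation. Theorem \ref{thm:energy}, with $s-3$ in place of $s$, gives $u=0$.

\emph{Existence for \eqref{eq:smooth}.} Suppose first that $u_{0},u_{1}\in\Sw(\Rn)$ and $h\in C([0,T];\Sw(\Rn))$. After subtracting $u_{0}+tu_{1}$ we may assume that $u_{0}=u_{1}=0$. Set $\sigma:=s+5$ and let $\chi\in C^{\infty}_{c}((-\infty,T);\Sw(\Rn))$. Apply Theorem \ref{thm:energy} to $P^{*}$ and $\chi(T-\cdot)$, with exponents $p'$ and $1-\sigma$. This gives
\[
\Big|\int_{0}^{T}\lb h,\chi\rb\ud t\Big|\lesssim_{h}\sup_{0\leq t\leq T}\|\chi(t)\|_{1-\sigma,p'}\lesssim\|(\partial_{t}^{2}+P^{*})\chi\|_{L^{1}(0,T;\HT^{-\sigma,p'})}.
\]
By reflexivity, the dual of the last space is $L^{\infty}(0,T;\HT^{\sigma,p})$. So the Hahn--Banach theorem provides a $u\in L^{\infty}(0,T;\HT^{\sigma,p})$ such that
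\[
\int_{0}^{T}\lb u,(\partial_{t}^{2}+P^{*})\chi\rb\ud t=\int_{0}^{T}\lb h,\chi\rb\ud t
\]
for all such $\chi$. If $u$ and $h$ are extended by zero to $t<0$, this says that $\partial_{t}^{2}u=h-Pu$ as distributions on $(-\infty,T)$. Hence
\[
u(t)=\int_{0}^{t}(t-\tau)(h-Pu)(\tau)\ud\tau.
\]
This formula shows first that $u\in C([0,T];\HT^{\sigma-2,p})$, and then that $u\in C^{2}([0,T];\HT^{\sigma-4,p})$ with $u(0)=\partial_{t}u(0)=0$. Since $\sigma-4=s+1$, Theorem \ref{thm:energy} applies to $u$.

Now approximate general $(u_{0},u_{1},h)$ by data of this kind. By \eqref{eq:energy} and the equation, the corresponding solutions converge in $\mathcal{E}$. The limit solves \eqref{eq:smooth} and satisfies \eqref{eq:energy}.

\emph{The rough equation.} A function $u\in\mathcal{E}$ solves \eqref{eq:wave} on $[0,T]$ if and only if it solves \eqref{eq:smooth} with $h=-F-Ru$. Consider the map that sends $\tilde u\in C([0,T];\HT^{s,p})$ to the solution of \eqref{eq:smooth} with $h=-F-R\tilde u$. By \eqref{eq:energy} and \eqref{eq:R}, it has Lipschitz constant at most $CT\|R\|$. Choose $T$, independently of the data, such that $CT\|R\|\leq\frac12$. Then there is a unique fixed point, and it satisfies \eqref{eq:mainbound} on $[0,T]$, since the contribution of $Ru$ to \eqref{eq:energy} can be absorbed. Repeating this on consecutive intervals, in both time directions, gives existence, uniqueness and \eqref{eq:mainbound} on $\R$. The final statement follows from \eqref{eq:mainbound} and \eqref{eq:embed}.
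\end{proof}

\begin{remark}\label{rem:standard}
Theorem \ref{thm:main} also holds for $L=\sum_{i,j}a_{ij}D_{i}D_{j}$, under the assumption that $(p,s-1)$ is admissible. Indeed, take for $P$ the second operator in \eqref{eq:P}. Then $R=\sum_{i,j}a_{ij}^{\flat}D_{i}D_{j}$ satisfies \eqref{eq:R} by Proposition \ref{prop:rough}, and the rest of the proof is unchanged.
\end{remark}

\begin{remark}
The solution does not depend on the admissible pair used to construct it. By \eqref{eq:embed} and the classical Sobolev embeddings, any two of the spaces $\HT^{s,p}$ embed into a third one. Uniqueness for \eqref{eq:smooth} holds there, so the two fixed point iterations coincide.
\end{remark}

\section{The flow on the cosphere bundle}\label{sec:flow}

In this section we make \eqref{eq:idea} precise and prove Theorem \ref{thm:energy}. Only the $C^{1,1}$ regularity of the coefficients is used.

\subsection{The geodesic vector field}

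Let $A(x)$ be the symmetric part of the matrix $(a_{ij}(x))$. For $(x,\w)\in\Sp$ set
\[
c:=(A(x)\w\cdot\w)^{1/2},\qquad v:=c^{-1}A(x)\w,\qquad\theta:=-\nabla_{x}c+(\w\cdot\nabla_{x}c)\w.
\]
Then $c\eqsim1$, $v\cdot\w=c$ and $\theta\cdot\w=0$, and $v$ and $\theta$ are bounded Lipschitz functions. The vector field
\[
X:=v\cdot\nabla_{x}+\theta\cdot\nabla_{\w}
\]
is the projection to $\Sp$ of the Hamilton vector field of $(A(x)\xi\cdot\xi)^{1/2}$. By Rademacher's theorem, $v$ and $\theta$ are differentiable outside a null set $Z\subseteq\Sp$, with bounded derivatives. Expressions involving $X^{2}$ are understood pointwise outside $Z$. We let $X$ act on $\phi_{k,x,\w}(y)$ with $k$ and $y$ fixed.

\begin{proposition}\label{prop:key}
One has $X\phi+ic\lb D\rb\phi\in\Pk^{1/2}$ and $X^{2}\phi+P\phi\in\Pk^{1}$.
\end{proposition}

\begin{proof}
We use Lemma \ref{lem:rules} throughout. The linear map $\Omega z:=(\w\cdot z)\theta-(\theta\cdot z)\w$ is skew-symmetric, and $\Omega\w=\theta$. Take $O=e^{t\Omega}$ in \eqref{eq:rotation} and differentiate at $t=0$, to get $\theta\cdot\nabla_{\w}\phi=-\Omega z\cdot\nabla\phi$. Also $\nabla_{x}\phi=-\nabla\phi$. Hence
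\begin{equation}\label{eq:rigid}
X\phi=-V\cdot\nabla\phi,\qquad V:=v+\Omega z.
\end{equation}

\emph{The first statement.} By \eqref{eq:rigid},
\[
X\phi+c\dpar\phi=-v\cdot\nabla_{\perp}\phi-\Omega z\cdot\nabla\phi\in\Pk^{1/2}.
\]
Write $\xi_{\perp}:=\xi-(\w\cdot\xi)\w$. On the support of $\psi_{k,\w}$ one has $|\xi_{\perp}|\lesssim2^{k/2}$ and $\lb\xi\rb+\w\cdot\xi\eqsim2^{k}$. So
\[
(\lb\xi\rb-\w\cdot\xi)\psi_{k,\w}(\xi)=\frac{1+|\xi_{\perp}|^{2}}{\lb\xi\rb+\w\cdot\xi}\,\psi_{k,\w}(\xi)
\]
satisfies the bounds \eqref{eq:psi}. Thus $i\lb D\rb\phi-\dpar\phi\in\Pk^{0}$, and the first statement follows.

\emph{The second statement.} Let $\equiv$ denote equality modulo $\Pk^{1}$. Since $X$ commutes with $\nabla$, \eqref{eq:rigid} gives
\[
X^{2}\phi=(V\cdot\nabla)^{2}\phi-(XV)\cdot\nabla\phi=\sum_{i,j}V_{i}V_{j}\partial_{i}\partial_{j}\phi+(\Omega V-XV)\cdot\nabla\phi.
\]
The last term lies in $\Pk^{1}$, because $\Omega V$ and $XV=Xv+(X\Omega)z-\Omega v$ are affine in $z$ with bounded coefficients. In $P\phi$ we may, modulo $\Pk^{1}$, replace each $a_{ij}^{\sharp}$ by its Taylor polynomial, by Lemma \ref{lem:freeze}. Terms in which a derivative falls on this polynomial also lie in $\Pk^{1}$. For every choice of $P$ we therefore have
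\[
X^{2}\phi+P\phi\equiv\sum_{i,j}B_{ij}(z)\partial_{i}\partial_{j}\phi,\qquad B(z):=VV^{\top}-A(x)-(z\cdot\nabla_{x})A(x).
\]
The matrix $B(z)$ is symmetric, and it is a quadratic polynomial in $z$ with bounded coefficients. Substitute $\nabla=\w\dpar+\nabla_{\perp}$. The terms with two perpendicular derivatives lie in $\Pk^{1}$, so that
\begin{equation}\label{eq:twoterms}
X^{2}\phi+P\phi\equiv2B(z)\w\cdot\nabla_{\perp}\dpar\phi+(B(z)\w\cdot\w)\,\dpar^{2}\phi.
\end{equation}
Now $V\cdot\w=c-\theta\cdot z$, and the definitions of $v$ and $\theta$ yield
\begin{align*}
B(0)\w&=cv-A(x)\w=0,\\
B(z)\w\cdot\w&=(c-\theta\cdot z)^{2}-c^{2}-2c\,\nabla_{x}c\cdot z=(\theta\cdot z)^{2}-2c(\w\cdot\nabla_{x}c)(\w\cdot z).
\end{align*}
So the factor $B(z)\w$ lowers the order by $\frac12$, and the factor $B(z)\w\cdot\w$ lowers it by $1$. As $\nabla_{\perp}\dpar\phi$ has order $\frac32$ and $\dpar^{2}\phi$ has order $2$, both terms in \eqref{eq:twoterms} lie in $\Pk^{1}$.
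\end{proof}

\subsection{The energy estimate}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
\emph{Estimates at a fixed time.} Since $X$ is real,
\[
(W_{k}Pf+X^{2}W_{k}f)(x,\w)=\lb f,(P^{*}+X^{2})\phi_{k,x,\w}\rb.
\]
Proposition \ref{prop:key}, applied to $P^{*}$, and Proposition \ref{prop:packet} therefore give
\begin{equation}\label{eq:intertwine}
\|WPf+X^{2}Wf\|_{Y^{s-1,p}}\lesssim\|f\|_{s,p}\qquad(f\in\HT^{s,p}).
\end{equation}
In the same way,
\[
\|XWf-icW\lb D\rb f\|_{Y^{s-1,p}}\lesssim\|f\|_{s-1/2,p}\lesssim\|f\|_{s,p}^{1/2}\|f\|_{s-1,p}^{1/2},
\]
where the last step uses \eqref{eq:norm} and the Cauchy--Schwarz inequality. Moreover, $\|cW\lb D\rb f\|_{Y^{s-1,p}}\eqsim\|f\|_{s,p}$. By Young's inequality it follows that
\begin{equation}\label{eq:elliptic}
\|f\|_{s,p}\eqsim\|XWf\|_{Y^{s-1,p}}+\|f\|_{s-1,p}\qquad(f\in\HT^{s,p}).
\end{equation}

\emph{Integration along the flow.} Set $h:=(\partial_{t}^{2}+P)u$ and $U_{\pm}:=(\partial_{t}\mp X)Wu$. By \eqref{eq:norm} and \eqref{eq:elliptic},
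\begin{equation}\label{eq:E}
E(t)\eqsim\|U_{+}(t)\|_{Y^{s-1,p}}+\|U_{-}(t)\|_{Y^{s-1,p}}+\|u(t)\|_{s-1,p}.
\end{equation}
Each component of $U_{\pm}$ is locally Lipschitz on $[0,T]\times\Sp$. At every $(t,\zeta)$ with $\zeta\notin Z$ it is differentiable, and there
\[
(\partial_{t}\pm X)U_{\pm}=(\partial_{t}^{2}-X^{2})Wu=Wh-(WP+X^{2}W)u=:G.
\]
By \eqref{eq:intertwine}, $\|G(t)\|_{Y^{s-1,p}}\lesssim\|h(t)\|_{s-1,p}+E(t)$.

Let $(\Phi_{t})_{t\in\R}$ be the flow of $X$. As $X$ is bounded and Lipschitz, the maps $\Phi_{t}$, $|t|\leq1$, are uniformly bi-Lipschitz for the standard metric on $\Rn\times S^{n-1}$. They therefore change the measure of a set by at most a constant factor. Hence composition with $\Phi_{t}$ preserves the $Y^{s-1,p}$ norm up to a constant factor. Also, by Fubini's theorem, for almost all $\zeta\in\Sp$ one has $\Phi_{\tau}\zeta\notin Z$ for almost all $\tau\in[-1,1]$. For such $\zeta$,
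\[
U_{\pm}(t,\Phi_{\pm t}\zeta)=U_{\pm}(0,\zeta)+\int_{0}^{t}G(\tau,\Phi_{\pm\tau}\zeta)\ud\tau.
\]
Take $Y^{s-1,p}$ norms and use Minkowski's inequality. Together with \eqref{eq:E} and the trivial bound $\|u(t)\|_{s-1,p}\lesssim E(0)+\int_{0}^{t}E(\tau)\ud\tau$, this gives
\[
E(t)\lesssim E(0)+\int_{0}^{t}\big(\|h(\tau)\|_{s-1,p}+E(\tau)\big)\ud\tau.
\]
Gronwall's inequality now yields \eqref{eq:energy}.
\end{proof}

\end{document}
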